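\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\ent}{\operatorname{ent}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\EXP}{\mathsf{EXPTIME}}
\newcommand{\NP}{\mathsf{NP}}

\title{The hierarchies of reversible automata are decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the least number of initial states of a reversible automaton
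recognizing a given regular language, and we decide in polynomial time whether
a sweeping reversible automaton recognizes it.
The degree of irreversibility of a regular language is computable as well, and
the associated decision problem is $\NP$-complete.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A finite automaton is \textit{reversible} if every letter acts on its states by
a partial injection.
Many regular languages have no reversible automaton, and there are three
established ways of grading this failure.
One may allow several initial states; we call the least number needed for a
language $L$ its \textit{entry number} $\ent(L)$.
One may allow the head to \textit{sweep} back and forth over the input.
Finally, one may count the states at which a deterministic automaton merges a
transition into a cycle; the least possible count is the \textit{degree of
irreversibility} $\irr(L)$.

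The extreme cases are well understood.
Pin \cite{PIN} showed that finiteness of $\ent(L)$ is decidable.
The conditions $\ent(L) \leq 1$ and $\irr(L) = 0$ are equivalent, and are
decided by a forbidden pattern in the minimal automaton \cite{HJK}; see also
\cite{AF, LOMBARDY}.
Radionova and Okhotin \cite{RO} proved that the entry number gives a strict
hierarchy, and that sweeping reversible automata lie strictly between its first
level and its union.
Axelsen, Holzer, and Kutrib \cite{AHK} introduced the degree of irreversibility
and proved that it gives a strict hierarchy too.
We know of no earlier membership algorithm for any of these intermediate
classes.
The obstacle is that none of the definitions bounds the number of states.

We solve all three membership problems.
Languages are given by deterministic automata, and the alphabet is part of the
input.
\begin{enumerate}
\item The entry number is computable.
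More generally, it is decidable whether two regular languages are separated by
a language of entry number at most $k$, and for $k = 2$ this problem is
$\EXP$-complete (Theorem \ref{thm:entry}).
\item Recognizability by a sweeping reversible automaton is decidable in
polynomial time (Theorem \ref{thm:sweeping}).
\item The degree of irreversibility is computable, and deciding whether
$\irr(L) \leq k$ is $\NP$-complete (Theorem \ref{thm:degree}).
\end{enumerate}
The lower bound in (1) concerns separation; we do not determine the exact
complexity of deciding whether $\ent(L) \leq 2$.

In (1) and (3) we colour the states of the unknown automaton from a known finite
set, and observe that reversibility only constrains \textit{how many} states
there are of each colour.
For permutations this is Piantadosi's criterion for periodic points of subshifts
on free groups \cite{PIANTADOSI}.
The colourings used in (1) are a variant of the flows of Henckell, Rhodes, and
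Steinberg \cite{HRS}.

\subsection{Organization of paper}
Section \ref{section:prelim} fixes terminology, and Section
\ref{section:templates} recalls the counting criterion.

Section \ref{section:cascades} decides which separations can be achieved by a
given automaton running on top of an arbitrary permutation automaton.
This yields the algorithm for the entry number, and Section
\ref{section:lowerbound} supplies the matching hardness result for separation.

Section \ref{section:sweeping} characterizes the languages of sweeping automata.
Section \ref{section:degree} treats the degree of irreversibility, for which the
counting is carried out one strongly connected component at a time.

\section{Preliminaries} \label{section:prelim}

\begin{notation}
Let $A$ be a finite alphabet.
\begin{itemize}
\item Functions and actions are written on the right.
\item We write $[k] = \{1, \dots, k\}$, and $\triangle$ for symmetric difference.
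\item If $K \subseteq A^*$ and $x \in A^*$, then $x^{-1}K = \{z \mid xz \in K\}$.
\item A language \textbf{separates} $L_1$ from $L_0$ if it contains $L_1$ and is
disjoint from $L_0$.
\end{itemize}
\end{notation}

\subsection{Automata}
An \textbf{automaton} is a finite set of states on which each letter acts by a
partial function.
It is \textbf{complete} if these functions are total, \textbf{reversible} if
they are injective, and a \textbf{permutation automaton} if both hold.
Given sets of initial and final states, an automaton recognizes the words which
take some initial state to a final state.
We write $L_q$ for the set of words taking $q$ to a final state.

A \textbf{DFA} is an automaton with one initial state and a set of final states.
It is \textbf{trim} if each state $q$ is accessible and has
$L_q \neq \varnothing$.
Every non-empty regular language has a minimal trim DFA, whose states are its
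non-empty residuals.

\subsection{} \label{prelim:facts}
Two facts about reversible automata will be used repeatedly.
First, the action of each letter extends to a permutation of the same state set.
Second, an idempotent partial injection is a partial identity.
Hence there is a number $\omega \geq 1$ such that, for all states $q$ and words
$y$,
\[
    \text{$qy^\omega$ is defined} \quad \Longrightarrow \quad qy^\omega = q.
\]

\subsection{Entry number}
The \textbf{entry number} $\ent(L)$ is the least number of initial states of a
reversible automaton recognizing $L$, or $\infty$ if there is none.
It is decidable whether a regular language has finite entry number \cite{PIN}.

\subsection{Degree of irreversibility}
A state $r$ of a DFA is \textbf{critical} if there are a letter $a$ and distinct
states $p$ and $q$ such that $pa = qa = r$ and $q$ is reachable from $r$.
Thus the critical states are those at which the forbidden pattern of \cite{HJK}
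occurs.
The \textbf{degree of irreversibility} $\irr(L)$ of a non-empty regular language
is the least number of critical states in a trim DFA recognizing it.

\subsection{Group languages} \label{prelim:group}
A \textbf{group language} is a union of fibres of a morphism from $A^*$ to a
finite group.
Whether a group language separates two regular languages is decidable by Ash's
theorem \cite{ASH}.
Place and Zeitoun \cite{PZ} showed that it is decidable in polynomial time from
finite automata for the two languages.

\section{Templates} \label{section:templates}

\begin{defn}
A \textbf{template} over $A$ consists of a finite set $C$ of colours and a
relation $R_a \subseteq C \times C$ for each $a \in A$.
A \textbf{model} of it is a permutation automaton $X$ with a map
$\gamma : X \to C$ such that
\[
    \bigl( (x)\gamma , (xa)\gamma \bigr) \in R_a
\]
for all $x \in X$ and $a \in A$.
The model \textbf{meets} a set $C_0 \subseteq C$ if some $(x)\gamma$ lies in
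$C_0$.
\end{defn}

\begin{lem}[after Piantadosi \cite{PIANTADOSI}] \label{templates:lem:count}
A template has a model meeting $C_0$ if and only if there are non-negative
rationals $m(c)$ and $m_a(c,c')$ such that
\begin{enumerate}
\item $m_a(c,c') = 0$ whenever $(c,c') \notin R_a$;
\item $\sum_{c'} m_a(c,c') = m(c) = \sum_{c'} m_a(c',c)$ for all $a$ and $c$; and
\item $\sum_{c \in C_0} m(c) \geq 1$.
\end{enumerate}
In particular, this is decidable in time polynomial in $|A|$ and $|C|$.
\end{lem}

\begin{proof}
Given a model, let $m(c)$ count the states of colour $c$, and let $m_a(c,c')$
count those among them which $a$ sends to a state of colour $c'$.

Conversely, clear denominators and let $X$ be a disjoint union of sets $X_c$ of
size $m(c)$.
Fix a letter $a$.
By (2), each $X_c$ admits two partitions
\[
    X_c = \bigsqcup_{c'} U_{c,c'} = \bigsqcup_{c'} V_{c',c}
    \qquad \text{with} \qquad
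    |U_{c,c'}| = |V_{c,c'}| = m_a(c,c').
\]
Let $a$ act by any bijections $U_{c,c'} \to V_{c,c'}$.
Doing so for every letter gives a model by (1), and it meets $C_0$ by (3).
The last claim follows by linear programming.
\end{proof}

\section{Cascades and flows} \label{section:cascades}

\subsection{Cascades}
Fix a complete automaton $\cT$ over an alphabet $B$, with state set $P$ and
initial state $p_0$, together with a family $\cZ$ of subsets of $P$.

A \textbf{$(\cT,\cZ)$-cascade} consists of a permutation automaton $X$ over $A$,
a state $x_0 \in X$, and maps
\[
    \theta : X \times A \longrightarrow B
    \qquad \text{and} \qquad
    \zeta : X \longrightarrow \cZ.
\]
We regard it as the DFA on $P \times X$ with initial state $(p_0,x_0)$ and action
\[
    (p,x)a = \bigl( p \cdot (x,a)\theta ,\; xa \bigr),
\]
in which $(p,x)$ is final when $p \in (x)\zeta$.
No bound is placed on the size of $X$.

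\subsection{The template of flows} \label{cascades:template}
Let $L_0$ and $L_1$ be regular languages over $A$.
Taking a product, we obtain a complete automaton with state set $Q$ and initial
state $q_0$ which recognizes $L_i$ with a set $F_i$ of final states.

Say that $Z \in \cZ$ \textbf{suits} a set $Y \subseteq P \times Q$ if every
$(p,q) \in Y$ satisfies
\[
    q \in F_1 \;\Longrightarrow\; p \in Z
    \qquad \text{and} \qquad
    q \in F_0 \;\Longrightarrow\; p \notin Z.
\]
Let $C$ consist of the sets $Y$ which are suited by some member of $\cZ$, and
let $C_0$ consist of those members of $C$ which contain $(p_0,q_0)$.
Put $(Y,Y') \in R_a$ if there is some $b \in B$ with
\[
    \{ (pb , qa) \mid (p,q) \in Y \} \subseteq Y'.
\]

\begin{prop} \label{cascades:prop:flow}
Some $(\cT,\cZ)$-cascade recognizes a language separating $L_1$ from $L_0$ if
and only if the template of \ref{cascades:template} has a model meeting $C_0$.
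This is decidable in time polynomial in $|A|$, $|B|$, $|\cZ|$, and $2^{|P||Q|}$.
\end{prop}

\begin{proof}
Given a separating cascade, define
\[
    (x)\gamma = \{ (p , q_0 w) \mid w \in A^*, \; (p_0,x_0)w = (p,x) \}.
\]
Separation says precisely that $(x)\zeta$ suits $(x)\gamma$ for every $x$.
The letter $(x,a)\theta$ witnesses that $((x)\gamma,(xa)\gamma) \in R_a$, and the
empty word shows that $(x_0)\gamma \in C_0$.

Conversely, let $(X,\gamma)$ be a model with $(x_0)\gamma \in C_0$.
Choose $(x)\zeta$ suiting $(x)\gamma$, and choose $(x,a)\theta$ witnessing that
$((x)\gamma,(xa)\gamma) \in R_a$.
Induction on the length of $w$ gives
\[
    (p_0,x_0)w = (p,x) \quad \Longrightarrow \quad (p , q_0 w) \in (x)\gamma.
\]
So the resulting cascade accepts every word of $L_1$ and no word of $L_0$.

Since $|C| \leq 2^{|P||Q|}$, the time bound follows from Lemma
\ref{templates:lem:count}.
\end{proof}

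\subsection{}
For $k \geq 1$, let $\cT_k$ be the automaton whose states and letters are the
subsets of $[k]$, whose action is intersection, and whose initial state is $[k]$.
Let $\cZ_k$ consist of the sets
\[
    Z_J = \{ p \subseteq [k] \mid p \cap J \neq \varnothing \}
\]
for $J \subseteq [k]$.

\begin{lem} \label{cascades:lem:entry}
A language has entry number at most $k$ if and only if it is recognized by a
$(\cT_k,\cZ_k)$-cascade.
\end{lem}

\begin{proof}
Consider a reversible automaton with state set $S$ and at most $k$ initial
states.
After adding isolated non-final states, we may list the initial states as
$i_1, \dots, i_k$.
Extend the letters to permutations of $S$, let them act diagonally on $X = S^k$,
and put $x_0 = (i_1, \dots, i_k)$.
For $x = (s_1, \dots, s_k)$, define
\[
    (x,a)\theta = \{ j \mid \text{$s_j a$ was defined before the extension} \}
    \qquad \text{and} \qquad
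    (x)\zeta = Z_{\{ j \,\mid\, \text{$s_j$ is final} \}}.
\]
Suppose that $w$ takes this cascade to $(p,x)$.
Then $j \in p$ exactly when $i_j w$ is defined in the original automaton, in
which case $i_j w$ is the $j$th coordinate of $x$.
So the two languages agree.

Conversely, take a cascade, and write $(x)\zeta = Z_{J_x}$.
On $X \times [k]$, put $(x,j)a = (xa,j)$ if $j \in (x,a)\theta$, and leave it
undefined otherwise.
This automaton is reversible.
With initial states $(x_0,j)$, and with $(x,j)$ final when $j \in J_x$, it
recognizes the language of the cascade.
\end{proof}

\section{Lower bound} \label{section:lowerbound}

\subsection{Strategies}
Let $\Sigma = \{0,1\}$, and let $\Gamma$ be a finite alphabet disjoint from it.
A \textbf{strategy} is a map $\sigma : \Sigma^* \to \Gamma$.
Its \textbf{transcripts} are the words
\[
    (\varepsilon)\sigma \cdot s_1 \cdot (s_1)\sigma \cdot s_2 \cdot (s_1 s_2)\sigma
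    \cdots s_n \cdot (s_1 \cdots s_n)\sigma
\]
for $n \geq 0$ and $s_1, \dots, s_n \in \Sigma$.
We call letters of $\Sigma$ inputs and letters of $\Gamma$ outputs.

A strategy is \textbf{periodic} if $(u)\sigma$ depends only on $x_0 u$, for some
state $x_0$ of some permutation automaton over $\Sigma$.
It is \textbf{safe} for a nondeterministic automaton $\cN$ if $\cN$ accepts none
of its transcripts.

\begin{lem} \label{lowerbound:lem:game}
Let $H \in \EXP$.
From an instance $h$ one can compute in polynomial time an alphabet $\Gamma$ and
a nondeterministic automaton $\cN$ such that
\begin{enumerate}
\item if $h \in H$, then some periodic strategy is safe for $\cN$; and
\item if $h \notin H$, then no strategy is safe for $\cN$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{CKS}, $H$ is decided by an alternating Turing machine in polynomial
space.
We may assume that it halts on every branch, and that each non-halting
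configuration has two successors, numbered $0$ and $1$.
Write its configurations on $h$ as words of a fixed polynomial length $\ell$,
with the state attached to the scanned cell.
Each letter of a successor is then determined by its number and by three
neighbouring letters of the previous configuration.

Let $\Gamma$ consist of the letters of configurations and two fresh bits.
We require the outputs to spell $C_0 j_0 C_1 j_1 \cdots$, where $C_0$ is the
initial configuration and $C_{i+1}$ is successor number $j_i$ of $C_i$.
If $C_i$ is universal, we also require $j_i$ to copy the input just before it.
Let $\cN$ accept a transcript when no output before the last carries an
accepting state, and the last output either breaks a requirement or carries a
rejecting state.
Polynomially many states suffice, since $\cN$ can count outputs modulo
$\ell + 1$ and guess the three letters which expose an error.

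Suppose that $h \in H$.
Follow the requirements, and at existential configurations choose a successor
from which the machine accepts.
There is a number $N$ such that this prints an accepting state within $N$ steps
whatever the inputs are, and prints no rejecting state before it.
Thus every strategy which behaves in this way on words of length at most $N$ is
safe.
These words form a tree, which is a reversible automaton.
Extending it to a permutation automaton gives a periodic safe strategy.

Suppose that $h \notin H$, and fix any strategy.
After each universal configuration, choose as input the number of a successor
from which the machine rejects.
Then a requirement is broken or a rejecting state is printed, with no accepting
state printed earlier.
\end{proof}

\subsection{Two languages}
Let $\Gamma = \{c_1, \dots, c_m\}$ and $\cN$ be as in Lemma
\ref{lowerbound:lem:game}, and let $\Delta$ be the set of transitions of $\cN$.
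We work over the disjoint union
$A = \{\alpha, \beta, \#\} \cup \Sigma \cup \Gamma \cup \Delta$.

Let $E$ be the set of words
\[
    t_1^{e_1} \delta_1^{f_1} \cdots t_r^{e_r} \delta_r^{f_r}
\]
such that $t_1 \cdots t_r \in \Gamma(\Sigma\Gamma)^*$ is the label of the
accepting path $\delta_1 \cdots \delta_r$ of $\cN$, all exponents are positive,
and $e_i = 1$ whenever $t_i \in \Sigma$.
Define
\begin{align*}
    L_1 &= \alpha^* \# (\Sigma \cup \Delta)^*
        \;\cup\; \beta^* \# \Sigma^*
        \;\cup\; \# \Sigma^* (c_1^* \cup \dots \cup c_m^*), \\
    L_0 &= \alpha^+ \beta^+ \# A^*
        \;\cup\; \beta^+ \# \Sigma^* c_1^+ \cdots c_m^+
        \;\cup\; \alpha^+ \# E.
\end{align*}
A word of $E$ displays its own accepting path.
Hence DFAs for both languages can be built in polynomial time.

\begin{lem} \label{lowerbound:lem:reduction}
If some periodic strategy is safe for $\cN$, then a language of entry number at
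most $2$ separates $L_1$ from $L_0$.
If such a language exists, then some strategy is safe for $\cN$.
\end{lem}

\begin{proof}
Let $\sigma$ be safe and periodic, and regard it as a function on the states of
a permutation automaton $X$ with base state $x_0$.
Take two copies $X_1$ and $X_2$ of $X$, with all states final.
Add initial states $i_1$ and $i_2$, and let $\#$ send $i_j$ to the copy of $x_0$
in $X_j$.
Then add the following loops:
\begin{itemize}
\item $\alpha$ at $i_1$, and $\beta$ at $i_2$;
\item at $x \in X_1$, the letter $(x)\sigma$ and every letter of $\Delta$;
\item at $x \in X_2$, every letter of $\Gamma$ except $(x)\sigma$.
\end{itemize}
This automaton is reversible and accepts all of $L_1$.
It accepts nothing in the first two parts of $L_0$, because no state carries
both $\alpha$ and $\beta$, and no state of $X_2$ carries all of $\Gamma$.
If it accepted a word of $\alpha^+ \# E$, then the corresponding word
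$t_1 \cdots t_r$ would be a transcript of $\sigma$ accepted by $\cN$.

Now take a reversible automaton with at most two initial states whose language
separates $L_1$ from $L_0$, and let $\omega$ be as in \ref{prelim:facts}.
No initial state accepts both a word $\alpha^\omega \# w$ and a word
$\beta^\omega \# w'$.
Indeed, it would be fixed by $\alpha^\omega$ and by $\beta^\omega$, and so would
accept $\alpha^\omega \beta^\omega \# w \in L_0$.
It follows that there are exactly two initial states, one of which, $i_1$,
accepts all of $\alpha^\omega \# (\Sigma \cup \Delta)^*$, while the other, $i_2$,
accepts all of $\beta^\omega \# \Sigma^*$.
In particular, $\alpha^\omega$ fixes $i_1$ and $\beta^\omega$ fixes $i_2$.

Let $u \in \Sigma^*$.
The states $i_1 \# u$ and $i_2 \# u$ are defined and final, and the first is
fixed by $\delta^\omega$ for every $\delta \in \Delta$.
Since $\# u c^\omega \in L_1$, each $c^\omega$ with $c \in \Gamma$ fixes at least
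one of the two states.
They cannot all fix $i_2 \# u$, since
$\beta^\omega \# u c_1^\omega \cdots c_m^\omega$ belongs to $L_0$.
So we may choose a letter $c = (u)\sigma$ such that $c^\omega$ fixes $i_1 \# u$.

Suppose that $\cN$ accepts the transcript of $\sigma$ with inputs $u$.
Encode this transcript as a word $w \in E$ in which every output and every
transition has exponent $\omega$.
All of these powers are read as loops, so $i_1 \alpha^\omega \# w = i_1 \# u$.
This state is final although $\alpha^\omega \# w \in L_0$, which is a
contradiction.
Hence $\sigma$ is safe.
\end{proof}

\begin{thm} \label{thm:entry}
The entry number of a regular language is computable.
Moreover, given $k \geq 1$ and regular languages $L_0$ and $L_1$, it is decidable
whether a language of entry number at most $k$ separates $L_1$ from $L_0$.
This problem is in $\EXP$ for each fixed $k$, and is $\EXP$-complete for $k = 2$.
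\end{thm}

\begin{proof}
Decidability and the upper bound follow from Proposition
\ref{cascades:prop:flow} and Lemma \ref{cascades:lem:entry}, with $|P| = 2^k$.
Hardness follows from Lemmas \ref{lowerbound:lem:game} and
\ref{lowerbound:lem:reduction}.

The only language separating $L$ from its complement is $L$, so we can decide
whether $\ent(L) \leq k$.
To compute $\ent(L)$ for non-empty $L$, first test whether it is finite using
\cite{PIN}, and if so try $k = 1, 2, \dots$ in turn.
\end{proof}

\section{Sweeping automata} \label{section:sweeping}

\begin{defn}
A \textbf{sweeping reversible automaton} consists of
\begin{enumerate}
\item reversible automata on disjoint sets $P^+$ and $P^-$;
\item partial injections $\rho : P^+ \to P^-$ and $\lambda : P^- \to P^+$;
\item an initial state $p_0 \in P^+$ outside the image of $\lambda$; and
\item a set $F \subseteq P^+$ disjoint from the domain of $\rho$.
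\end{enumerate}
It starts at the left end of the input in state $p_0$.
It reads from left to right in $P^+$ and from right to left in $P^-$, turning by
$\rho$ at the right end and by $\lambda$ at the left end.
It accepts if it arrives at the right end in a state of $F$.
\end{defn}

\subsection{}
The next lemma is an algebraic form of the theorem of \cite{RO} that three sweeps
always suffice.
The one after it restates the sufficiency of the forbidden pattern condition of
\cite{HJK}.
We include the short proofs.

\begin{lem} \label{sweeping:lem:fibres}
A language $L$ is recognized by a sweeping reversible automaton if and only if
there is a morphism $\eta : A^* \to G$ to a finite group such that
\[
    \ent\bigl( L \cap (g)\eta^{-1} \bigr) \leq 1
\]
for all $g \in G$.
\end{lem}

\begin{proof}
Given a sweeping automaton, invert the action of each letter on $P^-$.
This makes $P = P^+ \cup P^-$ a reversible automaton.
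For $p \in P^-$, the equation $pw = p'$ now means that a leftward sweep over $w$
from $p'$ ends in $p$.
Extend the letters to permutations of $P$, let $G$ be the group they generate,
and let $\eta$ be the resulting morphism.

Fix $g \in G$.
Consider the formal run in which each rightward sweep applies $g$, each leftward
sweep applies $g^{-1}$, and turning and acceptance are unchanged.
Let $N_g \subseteq P$ be the set of states in which it visits the left end.
If $(w)\eta = g$, then the actual run on $w$ follows the formal run for as long
as its transitions are defined.
Therefore $w$ is accepted if and only if the formal run accepts and $pw$ is
defined for every $p \in N_g$.
So $L \cap (g)\eta^{-1}$ is either empty, or recognized from one initial state by
the product of the Cayley automaton of $G$ with $|N_g|$ copies of $P$.
This product is reversible.

Conversely, let $\cA_g$ be a reversible DFA for $L \cap (g)\eta^{-1}$.
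Let $P^+$ be the disjoint union of the Cayley automaton of $G$ and all the
$\cA_g$, and let $P^-$ be a copy of $G$ on which letters act trivially.
Start at $1 \in G$.
Let $\rho$ send $g$ to its copy, let $\lambda$ send that copy to the initial
state of $\cA_g$, and let $F$ consist of the final states of all the $\cA_g$.
This sweeping reversible automaton recognizes $L$.
\end{proof}

\begin{lem} \label{sweeping:lem:oneentry}
Let $K$ be a regular language, and suppose that there is $\omega \geq 1$ such
that
\[
    (xy^\omega)^{-1}K \neq \varnothing
    \quad \Longrightarrow \quad
    (xy^\omega)^{-1}K = x^{-1}K
\]
for all words $x$ and $y$.
Then $\ent(K) \leq 1$.
\end{lem}

\begin{proof}
We may assume that $K \neq \varnothing$; let $Q$ be the state set of its minimal
trim DFA.
If $pa = qa = r$ and $rw = q$, then $p(aw)^\omega = q$, and so $p = q$ by
hypothesis.
Thus no state is critical.

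Number the strongly connected components so that a transition leaving a component
enters one with a larger number.
Put $m(q) = |Q|^i$ for $q$ in component $i$.
For each letter $a$ and state $r$, either $r$ has a single $a$-predecessor, lying
in its own component, or all of its $a$-predecessors lie in components with
smaller numbers.
In both cases
\[
    \sum_{pa = r} m(p) \leq m(r).
\]
Take $m(q)$ copies of each state $q$, and let $a$ inject the copies of the
$a$-predecessors of $r$ into the copies of $r$.
With one copy of the initial state as initial, and all copies of final states as
final, this reversible automaton recognizes $K$.
\end{proof}

\begin{defn}
A pair $(p,q)$ of states of a DFA is a \textbf{lasso} if $py = q = qy$ for some
word $y$.
\end{defn}

\begin{thm} \label{thm:sweeping}
Let $\cD$ be a complete DFA for $L$, all of whose states are accessible.
Then $L$ is recognized by a sweeping reversible automaton if and only if, for
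every lasso $(p,q)$ of $\cD$, some group language separates $L_q$ from
$L_p \mathbin{\triangle} L_q$.
This condition is decidable in polynomial time.
\end{thm}

\begin{proof}
Let $q_0$ be the initial state of $\cD$.
Suppose that $\eta$ is as in Lemma \ref{sweeping:lem:fibres}, and let $q_0 x = p$
and $py = q = qy$.
We show that the group language $((L_q)\eta)\eta^{-1}$ is a separator.
Let $z \in L_q$ and $(z')\eta = (z)\eta$.
Put $g = (xz)\eta$, and let $\cA_g$ be a reversible DFA for
$L \cap (g)\eta^{-1}$.
Choose $\omega$ as in \ref{prelim:facts} for $\cA_g$, and such that
$(y^\omega)\eta = 1$.
Since $\cA_g$ accepts $xy^\omega z$, the words $x$ and $xy^\omega$ lead to the
same state of $\cA_g$.
Both $xz'$ and $xy^\omega z'$ have image $g$, so one of them is in $L$ if and
only if the other is.
That is, $z' \notin L_p \mathbin{\triangle} L_q$.

For the converse, choose a separator for each lasso, and a single morphism
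$\eta : A^* \to G$ to a finite group which recognizes them all.
Choose $\omega$ so that every $y^\omega$ acts idempotently on $\cD$ and has image
$1$ in $G$.
We apply Lemma \ref{sweeping:lem:oneentry} to $K = L \cap (g)\eta^{-1}$.
Suppose that $xy^\omega z \in K$, and put $p = q_0 x$ and $q = py^\omega$.
Then $(p,q)$ is a lasso and $z \in L_q$.
Let $z'$ be any word.
If $(z')\eta \neq (z)\eta$, then neither $xz'$ nor $xy^\omega z'$ is in $K$.
Otherwise both have image $g$, and $z'$ lies in the separator for $(p,q)$, so
that both or neither are in $L$.
Hence $(xy^\omega)^{-1}K = x^{-1}K$.
Lemmas \ref{sweeping:lem:oneentry} and \ref{sweeping:lem:fibres} now give a
sweeping reversible automaton for $L$.

Finally, $(p,q)$ is a lasso exactly when $(q,q)$ is reachable from $(p,q)$ in
$\cD \times \cD$, and the same product recognizes $L_p \mathbin{\triangle} L_q$.
So quadratically many calls to the algorithm of \cite{PZ} decide the condition.
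\end{proof}

\section{Degree of irreversibility} \label{section:degree}

\subsection{}
Fix a non-empty regular language $L$, and let $\cD$ be its minimal trim DFA, with
state set $Q$ and initial state $q_0$.
A \textbf{port} is a pair $(a,q) \in A \times Q$.
For a function $m : Q \to \bbQ_{\geq 0}$, define the \textbf{load} of a port by
\[
    m[a,q] = \sum_{pa = q} m(p).
\]

\begin{defn}
Consider a sequence $(I_1,m_1), \dots, (I_s,m_s)$ with $I_i \subseteq Q$ and
$m_i : Q \to \bbQ_{\geq 0}$.
Put $W_0 = \varnothing$ and
\[
    W_i = W_{i-1} \;\cup\; (A \times I_i) \;\cup\;
    \{ (a,q) \mid m_i[a,q] < m_i(q) \}.
\]
The sequence is a \textbf{plan} if
\begin{enumerate}
\item[(P1)] $m_i(q) > 0$ whenever $q \in I_i$;
\item[(P2)] $m_i[a,q] \leq m_i(q)$ whenever $q \notin I_i$ and
$(a,q) \notin W_{i-1}$; and
\item[(P3)] $m_s(q_0) > 0$.
\end{enumerate}
Its \textbf{cost} is $\sum_i |I_i|$.
\end{defn}

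\subsection{}
A plan describes an automaton built in blocks.
Block $i$ has $m_i(q)$ copies of $q$, and we pay for one critical copy of each
member of $I_i$.
Membership of $(a,q)$ in $W_i$ records that later blocks can send any number of
$a$-transitions to an existing copy of $q$ at no further cost.

\begin{lem} \label{degree:lem:build}
If there is a plan of cost $k$, then $\irr(L) \leq k$.
\end{lem}

\begin{proof}
Scale each $m_i$ to take integer values.
Let block $i$ consist of $m_i(q)$ copies of each $q$.
Using (P1), mark one copy in block $i$ of each $q \in I_i$.
We define the transitions block by block.
When a port $(a,q)$ first enters some $W_i$, we also choose a copy of $q$ in
block $i$, called its gate, which is never changed afterwards.

Fix $i$ and a port $(a,q)$.
Let $U$ be the set of copies in block $i$ of states $p$ with $pa = q$, so that
$|U| = m_i[a,q]$.
There are three cases.
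\begin{enumerate}
\item If $(a,q) \in W_{i-1}$, let $a$ send all of $U$ to the gate of $(a,q)$.
\item If $(a,q) \notin W_{i-1}$ and $q \in I_i$, let $a$ send all of $U$ to the
marked copy of $q$ in block $i$, and make that copy the gate.
\item Otherwise, use (P2) to let $a$ inject $U$ into the copies of $q$ in block
$i$.
If $m_i[a,q] < m_i(q)$, choose a copy outside the image as the gate.
\end{enumerate}
Start from a copy of $q_0$, which exists by (P3), and make all copies of final
states final.
Forgetting copies respects the transitions and their domains, so this DFA
recognizes $L$ and its accessible part is trim.

Let $r$ be an unmarked copy of $q$ in block $i$, and suppose that $r$ has an
$a$-predecessor reachable from $r$.
No transition increases the block number, so this predecessor lies in block $i$.
Its transition was therefore defined in case (3), and $r$ lies in the image of
the injection chosen there.
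Hence $r$ has no other $a$-predecessor in block $i$.
Nor is $r$ the gate of $(a,q)$, so it has no $a$-predecessor in any other block.
Thus only the $k$ marked states can be critical, and this remains true in the
accessible part.
\end{proof}

\begin{lem} \label{degree:lem:extract}
There is a plan of cost at most $\irr(L)$ and length at most $|A||Q| + 1$.
\end{lem}

\begin{proof}
Let $\cM$ be a trim DFA for $L$ with $\irr(L)$ critical states.
Colour each state $x$ of $\cM$ by the state $p \in Q$ with $L_p = L_x$.
Since both automata are trim, $xa$ is defined exactly when $pa$ is, and then $xa$
has colour $pa$.

List the strongly connected components $X_1, \dots, X_s$ of $\cM$ so that no
transition increases the index.
Let $m_i(q)$ count the states of colour $q$ in $X_i$, and let $I_i$ be the set of
colours of critical states in $X_i$.
Then (P1) holds and the cost is at most $\irr(L)$.
The initial state lies in $X_s$, which gives (P3).

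We prove (P2) by induction on $i$, together with the following claim: if an
$a$-transition enters $X_i$ from outside at a state of colour $q$, then
$(a,q) \in W_i$.
For both statements we may assume that $q \notin I_i$ and
$(a,q) \notin W_{i-1}$.
Consider the $m_i[a,q]$ states of $X_i$ which $a$ sends to states of colour $q$.
By the claim for smaller indices, all their images lie in $X_i$.
These images are distinct, since a repeated image would be critical.
This proves (P2).
A state of colour $q$ in $X_i$ which receives an $a$-transition from outside is
not one of these images, again because it is not critical.
If there is such a state, then $m_i[a,q] < m_i(q)$, which proves the claim.

Finally, a term with $i < s$ and $W_i = W_{i-1}$ can be deleted without affecting
the conditions on the other terms.
At most $|A||Q| + 1$ terms remain.
\end{proof}

\subsection{Feedback vertex sets} \label{degree:fvs}
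Let $(V,E)$ be a non-empty directed graph without loops, and let $\tau$ be the
least size of a set of vertices meeting every directed cycle.
Deciding whether $\tau \leq k$ is $\NP$-complete \cite{KARP}.

Define a DFA on $V \cup \{o\}$, where $o$ is a new state which is initial and is
the only final state.
It has letters $b_v$ and $c_v$ for $v \in V$, and $a_e$ for $e = (u,v) \in E$.
Its only transitions are
\[
    o b_v = v, \qquad v c_v = o c_v = o, \qquad u a_e = o a_e = v.
\]
This DFA is strongly connected.
It is also minimal, since $v$ is the only vertex from which $c_v$ is accepted.

\begin{lem} \label{degree:lem:hard}
The language $L$ of the DFA in \ref{degree:fvs} satisfies $\irr(L) = \tau + 1$.
\end{lem}

\begin{proof}
Let $U \subseteq V$ meet every cycle.
List $V \setminus U$ as $v_1, v_2, \dots$ so that all edges between these
vertices go forwards.
Put $I = U \cup \{o\}$, let $m$ equal $1$ on $I$, and let $m(v_j) = j + 1$.
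Every port $(a,v_j)$ then has load at most $j + 1$.
So $(I,m)$ is a plan of length one, and Lemma \ref{degree:lem:build} gives
$\irr(L) \leq \tau + 1$.

For the other inequality, take any plan, and let $i$ be least with $m_i \neq 0$.
Then $W_{i-1} = \varnothing$.
By (P1) and (P2), the support of $m_i$ is closed under transitions, so $m_i$ is
positive everywhere.
Since $m_i[c_v,o] > m_i(o)$, we have $o \in I_i$.
For each edge $e = (u,v)$ with $v \notin I_i$, condition (P2) gives
\[
    m_i(v) \geq m_i[a_e,v] = m_i(u) + m_i(o) > m_i(u).
\]
So $I_i \cap V$ meets every cycle, and the plan costs at least $\tau + 1$.
Lemma \ref{degree:lem:extract} completes the proof.
\end{proof}

\begin{thm} \label{thm:degree}
The degree of irreversibility of a non-empty regular language is the least cost
of a plan, and is computable.
Given a DFA for $L$ and a number $k$, deciding whether $\irr(L) \leq k$ is
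$\NP$-complete.
\end{thm}

\begin{proof}
The formula for $\irr(L)$ follows from Lemmas \ref{degree:lem:build} and
\ref{degree:lem:extract}, and $\NP$-hardness follows from Lemma
\ref{degree:lem:hard}.

For membership in $\NP$, minimize the DFA and guess a length
$s \leq |A||Q| + 1$.
Then guess sets $I_1, \dots, I_s$ of total size at most $k$, and sets of ports
$\varnothing = W'_0 \subseteq \dots \subseteq W'_s$.
For each $i$, test by linear programming whether some $m_i \geq 0$ satisfies
\begin{enumerate}
\item $m_i(q) \geq 1$ for $q \in I_i$, and also for $q = q_0$ if $i = s$;
\item $m_i[a,q] \leq m_i(q)$ for $q \notin I_i$ and $(a,q) \notin W'_{i-1}$; and
\item $m_i[a,q] + 1 \leq m_i(q)$ for $q \notin I_i$ and
$(a,q) \in W'_i \setminus W'_{i-1}$.
\end{enumerate}
After scaling, any plan of this length and of cost at most $k$ passes the tests
with $W'_i = W_i$.
Conversely, if all the tests succeed, then $W'_i \subseteq W_i$ by induction, and
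so the solutions form a plan.
Hence the problem is in $\NP$, and in particular $\irr(L)$ is computable.
\end{proof}

\end{document}
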